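\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\de}{\partial}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\gc}{g_{\mathrm{corr}}}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
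\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The sharp correction to dissipation enhancement]{The sharp correction to dissipation enhancement for Hamiltonian flows with closed streamlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a passive scalar with diffusivity $\nu$ in a bounded planar domain, transported by $u=\nabla^\perp H$, where $H\in C^3$ has a single critical point, which is non-degenerate. For $H$ $\varepsilon$-close to radial, Dolce, Johansson and Sorella proved that the scalar approaches its streamline average at an enhanced rate, up to a correction of size $\varepsilon$. We remove the closeness assumption and show that, when the period function is of finite type, the same correction is bounded by $C/(1+t)$ for all $L^2$ data, uniformly in $\nu$. For data in the energy space, the correction and the error in the streamline average are $O(\nu^{1/3})$ uniformly in time. Both bounds are optimal for every non-radial Hamiltonian in the class, and the first can fail without a hypothesis on the period. This answers two questions of Dolce, Johansson and Sorella. The proof compares the solution, in operator norm and for all times, with that of the angle-averaged equation.
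\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A weakly diffusive tracer in a steady vortex relaxes in two stages \cite{RY}. Differential rotation first makes it nearly constant on each streamline. The resulting profile then spreads across the streamlines, on the much longer diffusive time-scale. For shear and radial flows the two stages decouple exactly, because the streamline average commutes with the Laplacian. The rate of the first stage is then known from hypocoercivity \cite{BCZ,CZD}, resolvent estimates \cite{Wei,CZG} and hypoellipticity \cite{ABN}.

When the streamlines are not circles, diffusion keeps converting the streamline average into oscillations along the streamlines, and conversely. The second stage is described in the vanishing diffusivity limit by Freidlin and Wentzell \cite{FW}. For this kind of flow, Bru\`e, Coti Zelati and Marconi \cite{BCM} gave upper bounds on the enhanced dissipation rate, and inviscid mixing rates were obtained in \cite{BCM,HLZ}. An equation with angle-averaged coefficients was studied in \cite{VDPS,Kum,Vuk}. The error estimates available for it need regular data and are not uniform in time; see the discussion in \cite[Section 1.3]{DJS}.

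The closest earlier work is by Dolce, Johansson and Sorella \cite{DJS}. They control the coupling for all times and all $L^2$ data, provided that the flow is nearly radial. Their bound does not improve as the diffusivity tends to zero. Here we determine the size of the coupling, for streamlines of any shape.

\subsection{Main results}
Let $M\subset\R^2$ be a bounded domain with smooth boundary, let $H\in C^3(\overline M)$ be constant on $\de M$, and set $u=\nabla^\perp H$. For $\nu\in(0,1]$ we study
\begin{equation}\label{eq:AD}
\de_t\rho+u\cdot\nabla\rho=\nu\Delta\rho,\qquad \rho|_{t=0}=\rho^{in},
\end{equation}
with homogeneous Dirichlet or Neumann conditions. The energy space $V$ is $H^1_0(M)$ or $H^1(M)$ accordingly, and $2c_0$ is the first positive eigenvalue of $-\Delta$. We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm on $L^2$.

Let $P_0$ be the streamline average, that is, the orthogonal projection onto $\ker(u\cdot\nabla)$. Put $P_\perp=\mathrm{Id}-P_0$, $\rho_0=P_0\rho$ and $\rho_\perp=P_\perp\rho$. As in \cite{DJS}, let $g$ and $\eta$ solve the decoupled problems
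\begin{equation}\label{eq:models}
\begin{cases}\de_tg+u\cdot\nabla g=\nu P_\perp\Delta P_\perp g,\\ g|_{t=0}=\rho^{in}_\perp,\end{cases}
\qquad
\begin{cases}\de_t\eta=\nu P_0\Delta P_0\eta,\\ \eta|_{t=0}=\rho^{in}_0,\end{cases}
\end{equation}
understood in the variational sense in $V$, and define the correction
\[
\gc:=\rho-\rho_0-g .
\]

We assume that $H$ has only one critical point, a non-degenerate minimum with value $0$. Let $\Omega(h)$ be the angular frequency of the streamline $\{H=h^2\}$. If $|\Omega'(h)|\simeq h^{m-1}$, the enhanced dissipation rate is
\[
\lambda_\nu:=\nu^{\frac m{m+2}}.
\]
Theorem 1.1 of \cite{DJS} requires in addition that a parameter $\varepsilon$, measuring the distance from a radial flow, be less than $1/4$. It gives exponential decay of $\rho-\rho_0-\gc$ at a rate proportional to $\lambda_\nu$, together with
\begin{equation}\label{eq:DJS}
\|\gc(t)\|\le C\varepsilon\,\e^{-c_0\nu t}\|\rho^{in}\|.
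\end{equation}
Section 6 of \cite{DJS} asks whether $\varepsilon$ can be replaced by a function $a(t,\nu)$, non-increasing in $t$, which tends to zero on a sub-diffusive time-scale.

We work in the class $(\mathrm F^m)$ of Definition \ref{def:class}. It contains all the Hamiltonians above with $|\Omega'(h)|\simeq h^{m-1}$, however far from radial. It also allows $\Omega'$ to have finitely many interior zeros of order at most $m-1$. Our first main result reads as follows.

\begin{theorem}\label{th:main}
Let $H$ be in the class $(\mathrm F^m)$. There are $C,\delta>0$ such that, for all $\nu\in(0,1]$, $\rho^{in}\in L^2(M)$ and $t\ge0$,
\begin{align}
\|(\rho-\rho_0-\gc)(t)\|&\le2\e^{-\delta\lambda_\nu t}\|\rho^{in}-\rho^{in}_0\|,\label{bd:g}\\
\|\gc(t)\|+\|(\rho_0-\eta)(t)\|&\le\frac{C}{1+t}\,\e^{-c_0\nu t}\|\rho^{in}\|.\label{bd:corr}
\end{align}
If $\rho_0^{in}=0$, then $\eta=0$ and
\begin{equation}\label{bd:corr2}
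\|\gc(t)\|\le C\Big(\frac{\e^{-\delta\lambda_\nu t}}{1+t}+\frac{\e^{-c_0\nu t}}{(1+t)^2}\Big)\|\rho^{in}\|.
\end{equation}
\end{theorem}

Thus one can take $a(t,\nu)=1/(1+t)$. The correction is $O(\lambda_\nu)$ at the averaging time $\lambda_\nu^{-1}$ and $O(\nu)$ at the diffusive time. For radial flows it vanishes. In every other case, this choice of $a$ is the best possible up to the diffusive time.

\begin{theorem}\label{th:lower}
Let $H$ be in the class $(\mathrm F^m)$ and not radial about its critical point. There is $c>0$ with the following property. Whenever $t\ge0$ and $\nu(1+t)\le c$, there is $\rho^{in}=P_0\rho^{in}$ with $\|\rho^{in}\|=1$ such that
\[
\sup_{t\le s\le t+1}\|\gc(s)\|=\sup_{t\le s\le t+1}\|\rho_\perp(s)\|\ge\frac c{1+t}.
\]
\end{theorem}

\begin{remark}[On the correction]
The function $\gc$ is the one in \eqref{eq:DJS}, so for nearly radial flows both bounds apply. No other choice of correction can improve \eqref{bd:corr}, because \eqref{bd:g} forces $\gc=\rho_\perp$ when $\rho^{in}=\rho^{in}_0$.
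\end{remark}

\begin{remark}[On the algebraic tail]
Let $S(t)$ be the solution operator of \eqref{eq:AD}. The norm $\|P_\perp S(t)\|$ is non-increasing in $t$. For non-radial $H$ the two theorems therefore give
\[
\frac c{1+t}\le\|P_\perp S(t)\|\le2\e^{-\delta\lambda_\nu t}+\frac C{1+t}\qquad\text{if }\nu(1+t)\le c .
\]
After a time of order $|\log\nu|/\lambda_\nu$, the exponential decay gives way to a tail of exact order $1/t$.
\end{remark}

\subsection{Model problems}
We compare both \eqref{eq:AD} and \eqref{eq:models} with a third problem. Let $P_k$ be the projection onto the $k$-th Fourier mode in the angle variable. The averaged equation, introduced in \cite{VDPS,Kum,Vuk} by averaging the coefficients of $\Delta$ in action-angle variables, is
\begin{equation}\label{eq:avg}
\de_tf+u\cdot\nabla f=\nu\sum_{k\in\Z}P_k\Delta P_kf .
\end{equation}
Let $\bar S(t)$ be its solution operator, and put $\tilde S(t)\rho^{in}=g(t)+\eta(t)$.

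\begin{theorem}\label{th:avg}
Let $H$ be in the class $(\mathrm F^m)$, and let $S_\sharp$ be either $S$ or $\tilde S$. There is $C>0$ such that, for all $\nu\in(0,1]$ and $t>0$,
\begin{align}
\|S_\sharp(t)-\bar S(t)\|&\le\frac C{1+t}\,\e^{-c_0\nu t},\label{bd:avg}\\
\|(S_\sharp(t)-\bar S(t))f\|&\le C\min\{\sqrt{\nu t},\,t^{-1}\}\|f\|_{H^1}\qquad\text{for }f\in V.\label{bd:avgH1}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:H1}
Let $H$ be in the class $(\mathrm F^m)$ and $\rho^{in}\in V$. Then
\[
\sup_{t\ge0}\big(\|\gc(t)\|+\|(\rho_0-\eta)(t)\|\big)\le C\nu^{1/3}\|\rho^{in}\|_{H^1}.
\]
If $H$ is not radial, then for each small $\nu$ there is a non-zero $\rho^{in}\in V$ with $\rho^{in}_0=0$ and $\sup_t\|\rho_0(t)\|\ge c\nu^{1/3}\|\rho^{in}\|_{H^1}$.
\end{corollary}

This answers a second question from \cite[Section 6]{DJS}, on propagating a bound $\|\rho_0\|\lesssim\nu^q$. For data bounded in $V$ the best exponent is $q=1/3$, whatever the value of $m$. For such data it also verifies the hypothesis $\|\rho_0-\eta\|\le\nu^\alpha\|\rho^{in}\|$ of the conditional result \cite[Proposition 1.7]{DJS}, for every $\alpha<1/3$ and small $\nu$.

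The class $(\mathrm A^m)$ of \cite{DJS} is described there by $|\Omega'|\simeq h^{m-1}$, but its formal definition imposes only $|\Omega'|\gtrsim h^{m-1}$. Under this weaker condition, \cite[Theorem 1.4]{DJS} gives $\delta_*\in(0,1)$ such that
\begin{equation}\label{hyp:g}
\|g(t)\|\le\e^{-\delta_*\lambda_\nu t+\pi/2}\|\rho_\perp^{in}\|.
\end{equation}
The next statement covers this situation. It also shows that \eqref{bd:corr} needs some assumption on the period.

\begin{proposition}\label{prop:general}
Consider the class $(\mathrm A)$ of Definition \ref{def:class}, in which nothing is assumed about $\Omega'$.
\begin{enumerate}
\item If $H$ is in $(\mathrm A)$ and \eqref{hyp:g} holds for all $\nu$, $t$ and $\rho^{in}$, then there are $C,\delta>0$ such that
\[
\|\gc(t)\|+\|(\rho_0-\eta)(t)\|\le C\Big(\e^{-\delta\lambda_\nu t}+\frac{\e^{-c_0\nu t}}{1+t}\Big)\|\rho^{in}\|.
\]
\item There is a smooth $H$ in $(\mathrm A)$ for which \eqref{bd:corr} holds with no constant $C$.
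\end{enumerate}
\end{proposition}

\subsection{Main difficulties and discussion}
The rate $1/t$ has a simple explanation. At time $t$ one expects no scales below $\sqrt{\nu t}$, so that $\nu\Delta\rho$ has size $1/t$. The part of $\nu\Delta\rho$ which couples different angular modes oscillates along trajectories at a frequency of order one, and so its effect does not accumulate.

The difficulty is that the flow keeps creating small scales. Smoothing estimates which are uniform in $\nu$ do not follow from parabolic theory; this is the obstacle met in \cite[Remark 1.2]{DJS}. We prove them only for \eqref{eq:avg}, whose modes decouple. The tool is a resolvent estimate weighted by powers of the local enhanced dissipation rate. It belongs to the line of \cite{GGN,Wei,CZG}, and streamline-dependent rates for shear and radial flows appear in \cite{GLM,AB,He}.

With these estimates, one step of the classical averaging method bounds $E=S_\sharp-\bar S$ on data which have already been smoothed by $\bar S$. To reach all $L^2$ data we use
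\begin{equation}\label{eq:square}
E(2t)=E(t)^2+E(t)\bar S(t)+\bar S(t)E(t).
\end{equation}
This identity is borrowed from finite element error estimates for non-smooth data, see \cite{BSTW} and \cite[Chapter 3]{Tho}. It doubles any algebraic rate of decay until $1/t$ is reached. A first rate comes from selecting a time interval with little dissipation, in the spirit of \cite{CKRZ}. This replaces the expansion in powers of $\varepsilon$ used in \cite{DJS}, and needs no smallness of the coupling.

\subsection*{Plan of the paper}
Section \ref{sec:tool} sets up the coordinates and proves a comparison lemma for semigroups. Section \ref{sec:approx} proves all the upper bounds, assuming the smoothing estimates for \eqref{eq:avg}. These are established in Section \ref{sec:pseudo}. The lower bounds and the counterexample are in Section \ref{sec:ex}, and Section \ref{sec:end} lists what remains open.

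\section{Toolbox and hypotheses on the Hamiltonians}\label{sec:tool}

From now on functions may be complex valued. The constants implicit in $\lesssim$, $\simeq$ and $O(\cdot)$ depend on $H$ and $M$, but not on $\nu$, on time, on the Fourier mode or on the data.

\subsection{Hypotheses on the Hamiltonian}

\begin{definition}\label{def:class}
A function $H\in C^3(\overline M)$, constant on $\de M$, is in the class $(\mathrm A)$ if it has exactly one critical point $x_0$ in $\overline M$, and $\det D^2H(x_0)>0$.

After a translation, the addition of a constant, and possibly a reflection together with a change of sign, we have $x_0=0$, $H(0)=0$ and $H=h_*^2>0$ on $\de M$. The sets $\{H=h^2\}$, $0<h\le h_*$, are closed orbits of $u$. We denote their periods by $T(h)$ and put $\Omega=2\pi/T$.

We say that $H$ is in the class $(\mathrm F^m)$ if, in addition, there are points $0=h_0<h_1<\dots<h_n<h_*$ and numbers $m_j\ge1$ with $\max_jm_j=m$ such that
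\begin{equation}\label{eq:type}
|\Omega'(h)|\simeq\prod_{j=0}^n|h-h_j|^{m_j-1}\qquad\text{for }0<h\le h_* .
\end{equation}
\end{definition}

For example, $H=Q+Q^{1+m/2}$ on $\{Q<1\}$ is in $(\mathrm F^m)$, for every even $m\ge2$ and every positive definite quadratic form $Q$.

\subsection{Rescaled action-angle variables}
We use the variables of \cite[Section 2.1]{DJS}, but regard them as polar coordinates $y=(h\cos\theta,h\sin\theta)$ on the disc $\D=\{|y|<h_*\}$. We need their regularity at the origin.

\begin{lemma}\label{lem:coord}
Let $H$ be in the class $(\mathrm A)$. Then $\Omega\in C^2((0,h_*])$ is Lipschitz and $\Omega\simeq1$. There is a diffeomorphism $\Phi:\overline\D\to\overline M$, of class $C^{1,1}$ together with its inverse and of class $C^2$ away from $0$, such that
\[
H\circ\Phi=h^2,\qquad (u\cdot\nabla f)\circ\Phi=\Omega\,\de_\theta(f\circ\Phi),\qquad J:=|\det D\Phi|=2/\Omega .
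\]
\end{lemma}

\begin{proof}
The flow $X$ of $u$ is $C^2$. Choose a $C^2$ curve $z(h)$ with $H(z(h))=h^2$ which follows a ray from the origin for small $h$. For instance, reparametrize an orbit of a smooth vector field which is transversal to the streamlines and equals $x$ near $0$. By the implicit function theorem, $T\in C^2((0,h_*])$. Set
\[
\Phi(y)=X\big(\theta/\Omega(h),z(h)\big),\qquad\Phi(0)=0.
\]
This is a bijection, with $\de_\theta\Phi=u(\Phi)/\Omega$ and $\nabla H(\Phi)\cdot\de_h\Phi=2h$. The three identities follow, and $\Phi$ is a $C^2$ diffeomorphism away from $0$.

To study the origin, we may assume after a linear change of variables that $H=|x|^2+O(|x|^3)$ and that the ray is the positive first axis. As $r\to0$, the function $r^{-2}H(r\,\cdot)$ equals $|x|^2+O(r)$ in $C^3(\{|x|\le4\})$. By Gr\"onwall's lemma, its flow $r^{-1}X(t,r\,\cdot)$ differs from the rotation by the angle $2t$ by $O(r)$ in $C^2$, for bounded $t$. The implicit function theorem then gives
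\[
r^{-1}z(rh)=(h,0)+O(r),\qquad T(rh)=\pi+O(r)\qquad\text{in }C^2([1,2]).
\]
Hence $r^{-1}\Phi(ry)=y+O(r)$ in $C^2(\{1\le|y|\le2\})$. This means that $T'$ and $D^2\Phi$ are bounded near $0$, and that $D\Phi(y)=\mathrm{Id}+O(|y|)$.
\end{proof}

Until Section \ref{sec:ex} we identify $f$ with $f\circ\Phi$, and $\nabla$ is the gradient in $y$. The scalar product is $\jap{f,\phi}=\int_\D f\bar\phi J\dd y$, and the transport operator is
\[
B:=\Omega(h)\de_\theta .
\]
For a bounded, real, symmetric matrix field $N$ we define $A_N:V\to V^*$ by
\[
\jap{A_Nf,\phi}=\fa_N(f,\phi):=\int_\D N\nabla f\cdot\nabla\bar\phi\dd y .
\]
Then $-\Delta$ becomes $A:=A_G$, where $G=J(D\Phi)^{-1}(D\Phi)^{-T}$ is Lipschitz and uniformly elliptic.

\subsection{Fourier series in the angle and the three semigroups}
The projections $P_k$ commute with $B$. They are mutually orthogonal both in $L^2$ and for $\|\nabla\cdot\|^2$. On $L^2_\perp:=P_\perp L^2$ we have $\|f\|\le\|\de_\theta f\|\lesssim\|\nabla f\|$. The group $\e^{\sigma B}$ is unitary on $L^2$, and it is uniformly bounded on $V$ and $V^*$ for $|\sigma|\le1$.

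We write $N_{hh},N_{h\theta},N_{\theta\theta}$ for the entries of $N$ in the polar frame $(e_h,e_\theta)$, and $\de_\theta N$ for the field obtained by differentiating these entries. With $R_\sigma$ the rotation by $\sigma$, set
\[
\bar N(y)=\frac1{2\pi}\int_0^{2\pi}R_\sigma^TN(R_\sigma y)R_\sigma\dd\sigma,\qquad
N_1(y)=\frac1{2\pi}\int_0^{2\pi}\sigma R_\sigma^TN(R_\sigma y)R_\sigma\dd\sigma .
\]
If $N$ is Lipschitz, so are $\bar N$ and $N_1$. Moreover $\de_\theta\bar N=0$ and $\de_\theta N_1=N-\bar N$. Define
\[
\tilde A=P_0AP_0+P_\perp AP_\perp,\qquad\bar A=A_{\bar G}=\sum_kP_kAP_k .
\]
The quadratic forms of $A,\tilde A,\bar A$ are all comparable to $\|\nabla f\|^2$. The contraction semigroups $S,\tilde S,\bar S$ are those associated with $B+\nu A$, $B+\nu\tilde A$ and $B+\nu\bar A$. Their adjoints are obtained by replacing $B$ with $-B$. No argument below depends on this sign, so every estimate also holds for the adjoints.

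We record three consequences of the energy method. Let $S_1,S_2$ be any two of these semigroups, and put $E=S_1-S_2$ and $\cE(t)=\|E(t)\|$.

First, $E(t)f$ solves the equation of $S_2$ with a forcing whose action on $\phi$ is $O(\nu\|\nabla S_1f\|\|\nabla\phi\|)$. Hence
\begin{equation}\label{bd:diss}
\|E(t)f\|^2\lesssim\nu\int_0^t\|\nabla S_1(s)f\|^2\dd s\simeq\|f\|^2-\|S_1(t)f\|^2 .
\end{equation}

Second, on a given time interval let
\[
\|\cR\|_\cN=\inf\big\{\|\cR'\|_{L^1_tL^2}+\nu^{-1/2}\|\cR''\|_{L^2_tV^*}:\ \cR=\cR'+\cR''\big\}.
\]
Then
\begin{equation}\label{bd:duh}
\Big\|\int_t^{t_1}S_1(t_1-s)\cR(s)\dd s\Big\|\lesssim\|\cR\|_\cN\qquad\text{if }0\le t_1-t\le1/\nu .
\end{equation}

Third, each of the semigroups has norm at most $\e^{-2c_0\nu t}$. In the Neumann case this holds on the invariant subspace of functions with zero mean, and $E$ vanishes on constants. For $t\ge1/\nu$ let $n=\lceil\nu t\rceil$ and $\tau=t/n$. From $E(t)=\sum_{j<n}S_1(\tau)^jE(\tau)S_2(\tau)^{n-1-j}$ we get
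\begin{equation}\label{bd:long}
\cE(t)\lesssim\nu t\,\e^{-2c_0\nu t}\cE(\tau)\lesssim\frac{\e^{-c_0\nu t}}t\sup_{1/2\le\nu s\le1}s\,\cE(s)\qquad\text{for }t\ge1/\nu .
\end{equation}

We also need a commutator identity. On a finite sum of Fourier modes, $B$ is bounded on $L^2$ and on $V$, and $\bar S$ is analytic. So if $f^{in}$ has finitely many modes, then
\[
f(s)=\bar S(s)f^{in}\qquad\text{and}\qquad\psi:=\nu\bar Af=-(\de_s+B)f
\]
belong to $C^\infty((0,\infty);V)$. For Lipschitz $N$ define
\begin{equation}\label{def:C}
\jap{C_Nf,\phi}=\int_\D N\nabla\Omega\cdot\big(\de_\theta f\,\nabla\bar\phi-\bar\phi\,\nabla\de_\theta f\big)\dd y .
\end{equation}
Let $\phi\in V$ have finitely many modes. The product rule and an integration by parts in $\theta$ give
\[
\fa_N(Bf,\phi)-\fa_N(\de_\theta f,\Omega\phi)=\jap{C_Nf,\phi},\qquad
\fa_N(\de_\theta f,\Omega\phi)+\fa_N(f,B\phi)=-\fa_{\de_\theta N}(f,\Omega\phi).
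\]
Therefore, when tested against such $\phi$,
\begin{equation}\label{eq:comm}
(\de_s+B)A_Nf=\Omega A_{\de_\theta N}f-A_N\psi-C_Nf .
\end{equation}

\subsection{From smoothed data to arbitrary data}

\begin{lemma}\label{lem:abs}
Let $S_1,S_2$ be contraction semigroups on a Hilbert space, $E=S_1-S_2$ and $\cE(t)=\|E(t)\|$. Assume that $\|E(t)f\|^2\le C_0^2(\|f\|^2-\|S_1(t)f\|^2)$ for all $t$ and $f$, and put
\[
b(t)=\sup_{0\le t'\le t}\big(\|E(t')S_2(t)\|+\|S_2(t)E(t')\|\big).
\]
Then, for $t,\tau>0$ and every integer $n\ge1$,
\begin{align}
\cE(2t)&\le\cE(t)^2+b(t),\label{bd:double}\\
\cE((n+1)\tau)&\le2C_0n^{-1/2}+4\sum_{i\ge0,\ 2^i\le n}b(2^i\tau).\label{bd:seed}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:square}, with $S_2$ in place of $\bar S$. For the second, call the sum $\beta$, and put $X=S_1(\tau)$ and $Y=S_2(\tau)$. We have
\begin{equation}\label{eq:tele}
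E(t+t')=S_1(t')E(t)+E(t')S_2(t),
\end{equation}
and the same identity with all products reversed. Cutting $[\tau,(l+1)\tau]$ at the points $2^i\tau$, we obtain
\[
\|(X^l-Y^l)Y\|\le\beta,\qquad\|Y(X^l-Y^l)\|\le\beta\qquad\text{for }0\le l\le n .
\]
Let $\|f\|=1$. There is $0\le j<n$ with $\|X^jf\|^2-\|X^{j+1}f\|^2\le1/n$, and so $\|X^{j+1}f-YX^jf\|\le C_0n^{-1/2}$. Applying $X^{n-j-1}$ gives
\[
\|X^nf-Y^{n-j}X^jf\|\le C_0n^{-1/2}+\beta .
\]
Since $n-j\ge1$, it follows that $\|(X-Y)X^nf\|\le2C_0n^{-1/2}+3\beta$. We conclude with the identity $X^{n+1}-Y^{n+1}=(X-Y)X^n+Y(X^n-Y^n)$.
\end{proof}

\section{The averaged problem as the leading order approximation}\label{sec:approx}

In this section we use the following smoothing estimates, which are proved in Section \ref{sec:pseudo}.

\begin{proposition}\label{prop:smooth}
Let $H$ be in the class $(\mathrm F^m)$. There are $\nu_0,\delta>0$ such that the following holds for $\nu\le\nu_0$. Let $f^{in}\in L^2_\perp$ have finitely many modes, and put $f(s)=\bar S(s)f^{in}$ and $\psi=\nu\bar Af$. For $t>0$ define
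\[
\cQ(t)^2=\int_{t/4}^{2t}\Big(\nu\|\nabla f\|^2+\nu t^2\|\Omega'\de_\theta f\|^2+\nu^2t^3\|\Omega'\nabla\de_\theta f\|^2\Big)\dd s .
\]
Then
\begin{gather}
\|f(t)\|+\cQ(t)\lesssim\e^{-\delta\lambda_\nu t}\|f^{in}\|,\label{bd:Q}\\
\sup_{[t/2,2t]}\big(\nu t\|\nabla f\|^2+t^2\|\psi\|^2\big)+\nu t^2\int_{t/2}^{2t}\|\nabla\psi\|^2\dd s\lesssim\cQ(t)^2 .\label{bd:psi}
\end{gather}
If moreover $f^{in}\in V$, then
\begin{equation}\label{bd:QH1}
\|\nabla f(t)\|\lesssim(1+t)\|f^{in}\|_V,\qquad\cQ(t)\lesssim\nu^{1/2}(1+t)^{3/2}\|f^{in}\|_V .
\end{equation}
\end{proposition}

On $P_0L^2$ we have $\bar S(t)=\e^{-\nu tA_0}$, where $A_0=P_0AP_0$ is self-adjoint. Combining this with \eqref{bd:Q}, \eqref{bd:psi} and density, we obtain
\begin{equation}\label{bd:analytic}
\|\nu\bar A\bar S(t)\|+\|\nu\bar A\bar S(t)^*\|\lesssim1/t\qquad\text{for }t>0,\ \nu\le\nu_0 .
\end{equation}

\subsection{Data constant on streamlines}
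Nothing is assumed about $\Omega'$ in this subsection.

\begin{lemma}\label{lem:zero}
Let $H$ be in the class $(\mathrm A)$ and $\eta^{in}=P_0\eta^{in}$. For $t>0$ and $0\le t'\le t$,
\[
\|(S(t')-\bar S(t'))\bar S(t)\eta^{in}\|\lesssim\min\big\{t^{-1}\|\eta^{in}\|,\ (\nu/t)^{1/2}\|\eta^{in}\|_V\big\}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: $\|A\eta\|\lesssim\|A_0\eta\|$ on the domain of $A_0$.}
Let $A_0\eta=F$. Then
\[
h\bar G_{hh}\eta'(h)=-\int_0^hJF\,r\dd r,
\]
the constant of integration being zero because $\eta\in H^1$. Hardy's inequality in the variable $h^2$ gives $\|\eta'/h\|\lesssim\|F\|$. The equation then gives $\|\eta''\|\lesssim\|F\|$. In the Neumann case $\eta'(h_*)=0$, so that $\nabla\eta$ vanishes on $\de\D$. In both cases $A\eta=-J^{-1}\operatorname{div}(G\nabla\eta)$, and the claim follows.

\smallskip\noindent
\textbf{Step 2: a resolvent bound.} Let $L=B+\nu A$. We claim that
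\begin{equation}\label{bd:res0}
\|(z+L)^{-1}P_\perp\|\lesssim1\qquad\text{uniformly in }z>0 .
\end{equation}
The operator $\cK=\Omega^{-1}\de_\theta^{-1}P_\perp$ is skew-adjoint. It satisfies $B\cK=P_\perp$, $\|\cK v\|\lesssim\|v_\perp\|$ and $\|\nabla\cK v\|\lesssim\|\nabla v\|$.

Suppose first that $(z+L)v=F\in L^2_\perp$. Testing with $v$ gives $\nu\|\nabla v\|^2\lesssim\|F\|\|v_\perp\|$. Testing with $\cK v$ and taking real parts gives $\|v_\perp\|^2\lesssim\nu\|\nabla v\|^2+\|F\|\|v_\perp\|$. Hence $\|v_\perp\|\lesssim\|F\|$.

Suppose next that $F=P_0F$, and let $\eta=(z+\nu A_0)^{-1}F$. Then $(z+L)\eta=F+\nu P_\perp A\eta$, so
\[
P_\perp(z+L)^{-1}F=-P_\perp(z+L)^{-1}\nu P_\perp A\eta .
\]
By the first case and Step 1, this has norm $\lesssim\nu\|A_0\eta\|\le\|F\|$. Thus $\|P_\perp(z+L)^{-1}\|\lesssim1$. The same bound for $L^*$ is \eqref{bd:res0}.

\smallskip\noindent
\textbf{Step 3: the corrector.} Let $\eta(s)=\e^{-\nu sA_0}\eta^{in}$, $z=1/t$ and $v(s)=-(z+L)^{-1}\nu P_\perp A\eta(s)$. Then
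\[
(\de_s+L)(\eta+v)=\de_sv-v/t .
\]
By Duhamel's formula and the first two steps,
\[
\|S(t')\eta(t)-\eta(t+t')\|\lesssim\sup_{[t,2t]}\big(\|v\|+t\|\de_sv\|\big)\lesssim\|\nu A_0\eta(t)\|+t\|(\nu A_0)^2\eta(t)\| .
\]
The spectral theorem for $A_0$ finishes the proof.
\end{proof}

\subsection{Data with zero streamline average}
We now take $H$ in the class $(\mathrm F^m)$. The natural corrector has the form $\nu\Omega^{-1}A_Nf$. It need not belong to $V$, because $N$ is only Lipschitz and because of the boundary conditions. The next lemma isolates a part which does.

\begin{lemma}\label{lem:split}
Let $N$ be a fixed Lipschitz symmetric matrix field. Let $f\in V\cap L^2_\perp$ have finitely many modes, with $\psi=\nu\bar Af\in V$. There is a decomposition, linear in $f$,
\[
\nu A_Nf=Y+Z+\cR'+\cR'',
\]
with $Y\in V$ and
\begin{gather*}
\|Y\|\lesssim\|\psi\|,\qquad\|Y\|_V\lesssim\|\nabla\psi\|,\qquad\|Z\|\lesssim\nu\|\nabla f\|,\\
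\|\cR'\|\lesssim\nu\|\Omega'\nabla\de_\theta f\|,\qquad\|\cR''\|_{V^*}\lesssim\nu\|\Omega'\de_\theta f\| .
\end{gather*}
\end{lemma}

\begin{proof}
Since $f,\psi\in L^2_\perp$, their $H^1$ norms are controlled by their gradients. Choose a radial $\chi\in C_c^\infty(\D)$ equal to $1$ near $\{h\le h_n\}$. By \eqref{eq:type}, $|\Omega'|\gtrsim1$ on the support of $1-\chi$. We treat $\chi N$ and $(1-\chi)N$ separately.

\smallskip\noindent
$\circ$ \textbf{The interior part.} Take $\chi_1\in C_c^\infty(\D)$ equal to $1$ near the support of $\chi$. As $\bar G$ is Lipschitz, $f\in H^2_{\rm loc}(\D)$ and
\[
\bar G:\nabla^2(\chi_1f)=-\chi_1J\bar Af+F_1,\qquad\|F_1\|\lesssim\|\nabla f\| .
\]
We use the following standard fact \cite[Theorems 9.15 and 9.19]{GT}. For a uniformly elliptic Lipschitz matrix $\bar G$ on a disc, $v\mapsto\bar G:\nabla^2v$ is an isomorphism from $H^2\cap H^1_0$ onto $L^2$, and from $H^3\cap H^1_0$ onto $H^1$. Let $v\in H^3\cap H^1_0$ solve $\bar G:\nabla^2v=-\chi_1J\psi$. Then
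\[
\|v\|_{H^2}\lesssim\|\psi\|,\qquad\|v\|_{H^3}\lesssim\|\nabla\psi\|,\qquad\|\nu\chi_1f-v\|_{H^2}\lesssim\nu\|\nabla f\| .
\]
In $\nu A_{\chi N}f=-\nu J^{-1}\operatorname{div}(\chi N\nabla f)$ we assign the term $-J^{-1}\chi N:\nabla^2v$ to $Y$, and the rest to $Z$.

\smallskip\noindent
$\circ$ \textbf{The part near the boundary.} Write $(1-\chi)N=\gamma\bar G+N'$, where $\gamma=(1-\chi)N_{hh}/\bar G_{hh}$. Then $\gamma$ and $N'$ are Lipschitz, $N'_{hh}=0$, and $|\Omega'|\gtrsim1$ on the support of $N'$. We have
\[
\nu\fa_{\gamma\bar G}(f,\phi)=\jap{\gamma\psi,\phi}-\nu\int_\D\bar G\nabla f\cdot\nabla\gamma\ \bar\phi\dd y .
\]
We assign $\gamma\psi\in V$ to $Y$ and the last term to $Z$. Finally, an integration by parts in $\theta$ gives
\[
\fa_{N'}(f,\phi)=\int_\D\Big(\de_\theta f\,N'e_\theta\cdot\nabla\bar\phi-N'_{h\theta}\,\de_h\de_\theta f\,\bar\phi-\de_\theta N'_{h\theta}\,\de_hf\,\bar\phi\Big)\frac{\mathrm dy}h .
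\]
Multiplied by $\nu$, these three terms go to $\cR''$, $\cR'$ and $Z$ respectively.
\end{proof}

In the next lemma and in Section \ref{sec:pfavg}, $(S_\sharp,A_\sharp)$ is either $(S,A)$ or $(\tilde S,\tilde A)$. We put $E=S_\sharp-\bar S$ and $\cE(t)=\|E(t)\|$.

\begin{lemma}\label{lem:nonzero}
In the setting of Proposition \ref{prop:smooth}, for $2\le t\le1/\nu$ and $0\le t'\le t$,
\[
\|E(t')\bar S(t)f^{in}\|\lesssim\frac{\cQ(t)}t\bigg(1+\sqrt{\nu t}\int_0^t\Big(\cE(\tau)+\frac1{1+\tau}\Big)\dd\tau\bigg).
\]
\end{lemma}

\begin{proof}
Put $t_1=t+t'$, $\cQ=\cQ(t)$, $N=G-\bar G$ and $\cF=\nu A_Nf$. Let $\Pi=\mathrm{Id}$ if $S_\sharp=S$, and $\Pi=P_\perp$ if $S_\sharp=\tilde S$. As $f\in L^2_\perp$, we have $\nu(A_\sharp-\bar A)f=\Pi\cF$. Duhamel's formula gives
\[
E(t')f(t)=-\cI[\cF],\qquad\text{where}\quad\cI[U]:=\int_t^{t_1}S_\sharp(t_1-s)\Pi U(s)\dd s .
\]
All norms in time below are taken on $[t-1,t_1]\subset[t/2,2t]$.

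\smallskip\noindent
\textbf{Step 1: the forcing oscillates.} Let $\cG=\nu\Omega^{-1}A_{N_1}f$. Since $\de_\theta N_1=N$, the identity \eqref{eq:comm} gives
\[
(\de_s+B)\cG=\cF-\cR_0,\qquad\cR_0=\nu\Omega^{-1}(A_{N_1}\psi+C_{N_1}f).
\]
By \eqref{def:C}, \eqref{bd:psi} and the definition of $\cQ$,
\[
\|\cR_0\|_\cN\lesssim\nu^{1/2}\|\nabla\psi\|_{L^2_tL^2}+\nu^{1/2}\|\Omega'\de_\theta f\|_{L^2_tL^2}+\nu t^{1/2}\|\Omega'\nabla\de_\theta f\|_{L^2_tL^2}\lesssim\cQ/t .
\]
For $0\le\sigma\le1$ introduce the increment along trajectories,
\[
D_\sigma U(s)=U(s)-\e^{-\sigma B}U(s-\sigma).
\]
Then $D_1\cG=\int_0^1\e^{-\sigma B}(\cF-\cR_0)(\cdot-\sigma)\dd\sigma$. Equivalently,
\begin{equation}\label{eq:F}
\cF=\int_0^1D_\sigma\cF\dd\sigma+D_1\cG+\int_0^1\e^{-\sigma B}\cR_0(\cdot-\sigma)\dd\sigma .
\end{equation}
By density this identity holds in $V^*$. By \eqref{bd:duh}, its last term contributes $O(\cQ/t)$ to $\cI[\cF]$.

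Multiplication by $\Omega^{-1}$ is bounded on $V$, $L^2$ and $V^*$. So Lemma \ref{lem:split} and \eqref{bd:psi} show that each of $\cF$ and $\cG$ has the form $Y+Z+\cR$, with
\[
\|Y\|_{L^\infty_tL^2}+\nu^{1/2}\|Y\|_{L^2_tV}+\|\cR\|_\cN\lesssim\frac\cQ t,\qquad\|Z\|_{L^\infty_tL^2}\lesssim\frac\cQ t\sqrt{\nu t}.
\]
Again by \eqref{bd:duh}, $\|\cI[D_\sigma\cR]\|\lesssim\cQ/t$. It remains to bound $\cI[D_\sigma Y]$ and $\cI[D_\sigma Z]$, uniformly in $\sigma$.

\smallskip\noindent
\textbf{Step 2: the regular part.} Let $W(s)=\Pi\int_{s-\sigma}^s\e^{-(s-s')B}Y(s')\dd s'$. As $\Pi$ commutes with $B$,
\[
\Pi D_\sigma Y=(\de_s+B+\nu A_\sharp)W-\nu A_\sharp W .
\]
The first term produces only the endpoint values $W(t_1)-S_\sharp(t')W(t)$, and \eqref{bd:duh} applies to the second. Hence
\[
\|\cI[D_\sigma Y]\|\lesssim\|Y\|_{L^\infty_tL^2}+\nu^{1/2}\|Y\|_{L^2_tV}\lesssim\cQ/t .
\]

\smallskip\noindent
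\textbf{Step 3: the rough part.} We move the increment onto the semigroup by the change of variable $s\mapsto s+\sigma$. The integrals left over are on intervals of length at most $1$, so
\[
\|\cI[D_\sigma Z]\|\lesssim\|Z\|_{L^\infty_tL^2}\Big(1+\int_0^{(t'-\sigma)_+}\|S_\sharp(\tau+\sigma)-S_\sharp(\tau)\e^{-\sigma B}\|\dd\tau\Big).
\]
Replacing $S_\sharp$ by $\bar S$ in the integrand costs at most $\cE(\tau+\sigma)+\cE(\tau)$. Moreover,
\[
\big(\bar S(\tau+\sigma)-\bar S(\tau)\e^{-\sigma B}\big)^*=-\int_0^\sigma\e^{(\sigma-\sigma')B}\nu\bar A\bar S(\tau+\sigma')^*\dd\sigma' .
\]
This operator has norm at most $2$, and $O(1/\tau)$ by \eqref{bd:analytic}. Since $\nu t\le1$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:avg}}\label{sec:pfavg}
We first prove \eqref{bd:avg}. If $\nu$ is bounded away from zero, it follows from $\cE(t)\le2\e^{-2c_0\nu t}$. So let $\nu$ be small, and set
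\[
\Gamma(t_*)=\sup_{t\le t_*}(1+t)\cE(t),\qquad\beta_\nu=\sup_{t>0}\sqrt{\nu t}\,\log(1+t)\,\e^{-\delta\lambda_\nu t}.
\]
Note that $\beta_\nu\lesssim\nu^{1/(m+2)}|\log\nu|\to0$ as $\nu\to0$.

By \eqref{bd:diss}, Lemma \ref{lem:abs} applies with $S_1=S_\sharp$ and $S_2=\bar S$. To bound $b$ on $P_0L^2$ we use Lemma \ref{lem:zero}, recalling that $\tilde S=\bar S$ there. On $L^2_\perp$ we use Lemma \ref{lem:nonzero}, \eqref{bd:Q} and density. The same estimates hold for the adjoints, and $b\le4$ always. Thus
\[
b(t)\lesssim\frac{1+\beta_\nu(1+\Gamma(t_*))}t\qquad\text{for }0<t\le t_*\le1/\nu .
\]

Suppose that $t_*\le1/\nu$ and $\beta_\nu(1+\Gamma(t_*))\le1$, so that $b(t)\lesssim1/t$ on $(0,t_*]$. For $3\le t\le t_*$, apply \eqref{bd:seed} with $n+1=\lfloor t^{2/3}\rfloor$ and $\tau=t/(n+1)$. As $\cE\le2$, we find $\cE(t)\lesssim(1+t)^{-1/3}$ on $[0,t_*]$. One application of \eqref{bd:double} improves the exponent to $2/3$ on $[0,2t_*]$, and a second improves it to $1$. So there is $C_1\ge4$, independent of $\nu$ and $t_*$, such that
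\[
t_*\le1/\nu\quad\text{and}\quad\beta_\nu(1+\Gamma(t_*))\le1\qquad\Longrightarrow\qquad\Gamma(2t_*)\le C_1 .
\]
Take $\nu$ so small that $\beta_\nu(1+C_1)\le1$. Since $\Gamma(1)\le4$, induction on $t_*=1,2,4,\dots$ gives $\Gamma(1/\nu)\le C_1$. Together with \eqref{bd:long}, this proves \eqref{bd:avg}.

For $t\ge\nu^{-1/3}$, the bound \eqref{bd:avgH1} is contained in \eqref{bd:avg}. Let $t\le\nu^{-1/3}$. The first estimate in \eqref{bd:QH1} is clear on $P_0L^2$, and its proof in Section \ref{sec:pseudo} holds for every $\nu\le1$. With \eqref{bd:diss} for $S_1=\bar S$, it gives $\|E(t)f\|\lesssim\sqrt{\nu t}\,\|f\|_V$ for bounded $t$. This settles the cases $t\le2$ and $\nu\ge\nu_0$.

In the remaining case, let $2\le s\le\nu^{-1/3}$ and $0\le s'\le s$. Lemmas \ref{lem:zero} and \ref{lem:nonzero}, with \eqref{bd:QH1} and \eqref{bd:avg}, give
\[
\|E(s')\bar S(s)f\|\lesssim\sqrt{\nu s}\,\big(1+\sqrt{\nu s}\log(1+s)\big)\|f\|_V\lesssim\sqrt{\nu s}\,\|f\|_V .
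\]
Summing over $s=2^i<t$ by means of \eqref{eq:tele} proves \eqref{bd:avgH1}. \qed

\subsection{Proof of Theorem \ref{th:main} and of the upper bound in Corollary \ref{cor:H1}}
Let $\tilde E=S-\tilde S$. Then
\[
\gc(t)=P_\perp\tilde E(t)\rho^{in},\qquad(\rho_0-\eta)(t)=P_0\tilde E(t)\rho^{in}.
\]
By the triangle inequality, $\tilde E$ obeys both bounds of Theorem \ref{th:avg}. The first gives \eqref{bd:corr}. The second gives the upper bound in Corollary \ref{cor:H1}, since $\min\{\sqrt{\nu t},t^{-1}\}\le\nu^{1/3}$.

By \eqref{bd:Q} and \eqref{bd:avg}, $\|\tilde S(t)P_\perp\|\lesssim\e^{-\delta\lambda_\nu t}+(1+t)^{-1}$; for $\nu\ge\nu_0$ this follows from the bound $\e^{-2c_0\nu t}$. Hence $\|\tilde S(K/\lambda_\nu)P_\perp\|\le1/2$ for a large constant $K$. As $L^2_\perp$ is invariant under $\tilde S$, iteration gives \eqref{bd:g}, with a new $\delta$.

Finally, \eqref{eq:square} for the pair $(S,\tilde S)$ yields
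\[
\|P_\perp\tilde E(2t)P_\perp\|\le\|\tilde E(t)\|^2+2\|\tilde E(t)\|\,\|\tilde S(t)P_\perp\| .
\]
This proves \eqref{bd:corr2}, after decreasing $\delta$ once more. \qed

\subsection{Proof of Proposition \ref{prop:general}(1)}
Apply Lemma \ref{lem:abs} with $S_1=S$ and $S_2=\tilde S$, and put $\lambda=\delta_*\lambda_\nu\le1$. By Lemma \ref{lem:zero} and \eqref{hyp:g},
\[
b(t)\le C_2\big(t^{-1}+\e^{-\lambda t}\big)\qquad\text{for all }t>0.
\]
Let $t_0=K/\lambda$. In \eqref{bd:seed} choose first $n$ and then $K$ large. This gives $\cE\le\e^{-2}/4$ on $[t_0,2t_0]$, so
\begin{equation}\label{bd:ind}
\cE(t)\le\tfrac14\e^{-t/t_0}+4C_2/t
\end{equation}
on that interval. If \eqref{bd:ind} holds at some $t\ge t_0$, then by \eqref{bd:double}
\[
\cE(2t)\le\tfrac18\e^{-2t/t_0}+\frac{32C_2^2}{t^2}+\frac{C_2}t+C_2\e^{-Kt/t_0}\le\tfrac14\e^{-2t/t_0}+\frac{4C_2}{2t},
\]
provided that $K$ is large in terms of $C_2$. Hence \eqref{bd:ind} holds for all $t\ge t_0$. For $t\le t_0$ we use $\cE\le2$. This proves the claim for $t\le1/\nu$. It also shows that $\cE(s)\lesssim\nu$ for $s\simeq1/\nu$, so \eqref{bd:long} covers the later times. \qed

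\section{Weighted pseudospectral bounds on the averaged problem}\label{sec:pseudo}

We now prove Proposition \ref{prop:smooth}. The square of each quantity in it is a sum over Fourier modes, so we fix one mode $k\ne0$. Put $\kappa=\nu/|k|$ and $\ell_j=\kappa^{1/(m_j+2)}\le\nu^{1/(m+2)}$. For $K\ge1$ define
\[
\omega_K(h)=\prod_{j=0}^n\big(|h-h_j|+K\ell_j\big)^{m_j-1},\qquad\ell=\Big(\frac\kappa{\omega_1}\Big)^{1/3},\qquad\Lambda=\frac\nu{\ell^2}.
\]
Here $\ell(h)$ is the length at which shear and diffusion balance, and $\Lambda(h)$ is the local dissipation rate.

If $h_j$ is the point closest to $h$, then $\omega_1(h)\simeq(|h-h_j|+\ell_j)^{m_j-1}$. Hence $\ell(h)\lesssim\ell_j$, with $\ell(h)\simeq\ell_j$ when $|h-h_j|\le\ell_j$. Using also \eqref{eq:type}, we find
\begin{equation}\label{bd:Lambda}
\Lambda\gtrsim\lambda_\nu,\qquad\nu^{1/2}|k\Omega'|\lesssim\Lambda^{3/2},\qquad\frac{|\omega_K'|}{\omega_K}\lesssim1+\frac1{K\ell},
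\end{equation}
with constants independent of $K$. Taking $K=1$ shows that $|\ell'|\lesssim1$. For small $\nu$ we can therefore partition $[0,h_*]$ into intervals $I$ such that $\ell\simeq|I|$ on $I$. On each of them $\omega_K$ is comparable to a constant, uniformly in $K$.

\begin{lemma}\label{lem:res}
Let $\nu$ be small, $\lambda\in\R$ and $p\in\{1/2,3/2\}$. If $v=P_kv\in V$ solves $(i\lambda+B+\nu\bar A)v=F\in L^2$, then
\[
\|\Lambda^{p+1/2}v\|+\nu^{1/2}\|\Lambda^p\nabla v\|\lesssim\|\Lambda^{p-1/2}F\| ,
\]
uniformly in $\lambda$.
\end{lemma}

\begin{proof}
$\circ$ \textbf{Bounds on thin annuli.} Let $I$ be an interval of the partition, and let $\|\cdot\|_I$ be the $L^2$ norm on $\{h\in I\}$. We claim that
\begin{equation}\label{bd:local}
\|v\|_I\lesssim|I|\,\|\nabla v\|_I+\nu^{-1}|I|^2\|F\|_I .
\end{equation}
If $\inf I\le|k||I|$, this follows from $|v|\le h|\nabla v|/|k|$. So assume that $\inf I>|k||I|$. Then $h$ is comparable to a constant on $I$.

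Choose a subinterval of length $\simeq|I|$ at distance $\gtrsim|I|$ from all the $h_j$. On it $|h-h_j|\gtrsim\ell_j$ for every $j$, because $|I|\simeq\ell_j$ whenever $I$ comes within $\ell_j$ of $h_j$. By \eqref{eq:type}, $|k\Omega'|\gtrsim|k|\omega_1\simeq\nu|I|^{-3}$ there. Hence, on one of its two outer thirds $I'$, the function $\lambda+k\Omega$ has constant sign and modulus $\gtrsim\nu|I|^{-2}$.

Write $v=\hat v(h)\e^{ik\theta}$. Take $\varphi\in C_c^\infty(I')$ with $0\le\varphi\le1$, $\int\varphi\simeq|I|$ and $|\varphi'|\lesssim|I|^{-1}$. The gradient of $\varphi\e^{ik\theta}$ is $O(|I|^{-1})$. Testing the equation with this function gives
\[
\Big|\int_I\hat v\,(\lambda+k\Omega)\varphi Jh\dd h\Big|\lesssim\int_I\big(|F|+\nu|I|^{-1}|\nabla v|\big)h\dd h .
\]
The weight multiplying $\hat v$ has constant sign and total mass $\gtrsim\nu|I|^{-1}\inf I$. So a weighted mean of $\hat v$ on $I$ is bounded by a constant times $\int_I(\nu^{-1}|I||F|+|\nabla v|)\dd h$. The oscillation of $\hat v$ on $I$ is at most $\int_I|\nabla v|\dd h$. The Cauchy--Schwarz inequality now gives \eqref{bd:local}.

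\smallskip\noindent
$\circ$ \textbf{Summation with weights.} Let $W=\omega_K^{2p/3}$. Multiply \eqref{bd:local} by the size of $W\Lambda^{1/2}$ on $I$, square, and sum over $I$. This gives, uniformly in $K$,
\[
\|W\Lambda^{1/2}v\|^2\lesssim\nu\|W\nabla v\|^2+\|W\Lambda^{-1/2}F\|^2 .
\]
Next, test the equation with $W^2v$ and take the real part. If $\nu$ is so small that $K\ell\le1$, then \eqref{bd:Lambda} gives $\nu|W'|^2\lesssim K^{-2}\Lambda W^2$. Therefore
\[
\nu\|W\nabla v\|^2\lesssim\|W\Lambda^{-1/2}F\|\,\|W\Lambda^{1/2}v\|+K^{-2}\|W\Lambda^{1/2}v\|^2 .
\]
Fix $K$ large enough to absorb the last term, and then take $\nu$ small. For this $K$, the weight $W$ is comparable to $\omega_1^{2p/3}$, which is a constant multiple of $\Lambda^p$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:smooth}}
\textbf{Proof of \eqref{bd:Q}.} For $\zeta\in C_c^\infty(0,\infty)$ we have $(\de_s+B+\nu\bar A)(\zeta f)=\zeta'f$. By Lemma \ref{lem:res} and Plancherel's theorem in time,
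\[
\int\zeta^2\big(\|\Lambda^{p+1/2}f\|^2+\nu\|\Lambda^p\nabla f\|^2\big)\dd s\lesssim\int|\zeta'|^2\|\Lambda^{p-1/2}f\|^2\dd s .
\]
Use this with $p=1/2$ and then with $p=3/2$, for nested cut-offs with $|\zeta'|\lesssim1/t$. We obtain
\begin{equation}\label{bd:time}
\int_{t/6}^{3t}\|\Lambda f\|^2\dd s\lesssim\frac{\|f(t/8)\|^2}t,\qquad
\int_{t/4}^{2t}\big(\|\Lambda^2f\|^2+\nu\|\Lambda^{3/2}\nabla f\|^2\big)\dd s\lesssim\frac{\|f(t/8)\|^2}{t^3}.
\end{equation}
By the Cauchy--Schwarz inequality, $\int_{t/4}^{2t}\|\Lambda^{3/2}f\|^2\dd s\lesssim t^{-2}\|f(t/8)\|^2$. With the second bound in \eqref{bd:Lambda} and the energy identity, this shows that $\cQ(t)\lesssim\|f(t/8)\|$.

Since $\Lambda\gtrsim\lambda_\nu$ and $\|f\|$ is non-increasing, the first bound in \eqref{bd:time} also gives $\|\bar S(t)P_k\|\lesssim(\lambda_\nu t)^{-1}$. The semigroup property turns this into exponential decay, and \eqref{bd:Q} follows.

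\smallskip\noindent
\textbf{Proof of \eqref{bd:psi}.} For $N=\bar G$, the identity \eqref{eq:comm} reads
\begin{equation}\label{eq:psi}
(\de_s+B+\nu\bar A)\psi=-\nu C_{\bar G}f .
\end{equation}
We have $\nu\fa_{\bar G}(f,f)=\jap{\psi,f}$. Differentiating this and using $\de_\theta f=ikf$ in \eqref{def:C}, we get
\begin{equation}\label{bd:en1}
\frac{\mathrm d}{\mathrm ds}\nu\fa_{\bar G}(f,f)+2\|\psi\|^2=-\nu\jap{C_{\bar G}f,f}\lesssim\nu\|\Omega'\de_\theta f\|\|\nabla f\| .
\end{equation}
The integral of the right-hand side over $[t/4,2t]$ is at most $\cQ(t)^2/t$. There is a time in $[t/4,t/3]$ at which $\nu\|\nabla f\|^2\lesssim\cQ(t)^2/t$. Integrating from that time gives
\[
\sup_{[t/3,2t]}\nu\|\nabla f\|^2+\int_{t/3}^{2t}\|\psi\|^2\dd s\lesssim\frac{\cQ(t)^2}t .
\]
In particular, $\|\psi\|^2\lesssim\cQ(t)^2/t^2$ at some time in $[t/3,t/2]$. Testing \eqref{eq:psi} with $\psi$ gives, for some $c>0$,
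\[
\frac{\mathrm d}{\mathrm ds}\|\psi\|^2+c\nu\|\nabla\psi\|^2\lesssim\nu\|\Omega'\de_\theta f\|^2+\nu\|\Omega'\nabla\de_\theta f\|\|\psi\| .
\]
The integral of the right-hand side over $[t/3,2t]$ is $O(\cQ(t)^2/t^2)$. This proves \eqref{bd:psi}.

\smallskip\noindent
\textbf{Proof of \eqref{bd:QH1}.} This part holds for every $\nu\le1$. The function $\de_\theta f$ solves \eqref{eq:avg}, so
\[
\sup_s\|\de_\theta f\|^2+\nu\int_0^\infty\|\nabla\de_\theta f\|^2\dd s\lesssim\|f^{in}\|_V^2 .
\]
As $\Omega'$ is bounded, \eqref{bd:en1} gives $\|\nabla f(s)\|\lesssim(1+s)\|f^{in}\|_V$. Inserting these bounds into the definition of $\cQ$ completes the proof. \qed

\section{Examples}\label{sec:ex}

In this section $\Delta$ is the Laplacian in the original variable $x$. The data we construct are complex. In each case their real or imaginary part has the stated property.

\subsection{Lower bounds for non-radial Hamiltonians}
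Let $H$ be in $(\mathrm F^m)$ and not radial, and put $q=|\nabla_xh|^2\simeq1$. Then $q$ is not a function of $h$ alone. Otherwise $r=\int_0^hq^{-1/2}$ would be a $C^2$ solution of $|\nabla_xr|=1$ in $M\setminus\{0\}$. Its gradient lines would be straight and would end at $0$, so $r=|x|$ and $H$ would be radial.

Hence some Fourier coefficient of $q$ of order $k\ne0$ is non-zero on an interval of values of $h$. We may assume that $\Omega'\ne0$ there. For a real bump function $\chi(h)$ with sufficiently small support in this interval,
\[
\gamma_1:=\int_M\chi^2q\,\e^{-ik\theta}\dd x\ne0,\qquad\gamma_2:=k^2\int_M\chi^2(\Omega')^2q\,\e^{-ik\theta}\dd x\ne0 .
\]
We fix $k$ and $\chi$, and let $\epsilon>0$ be a small constant. We use two elementary facts about a compactly supported function $a(s)$, of class $C^2$ in $x$, which solves $(\de_s+B)a=0$. If $\rho$ solves \eqref{eq:AD}, then
\begin{equation}\label{eq:test}
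\frac{\mathrm d}{\mathrm ds}\jap{\rho,a}=\nu\jap{\rho,\Delta a},\qquad\|S(s)a(0)-a(s)\|\le\nu\int_0^s\|\Delta a(s')\|\dd s' .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Assume that $\nu(1+t)\le\epsilon^3$, and define $\xi\ge1/\epsilon$ by $\nu\xi^2(1+t)=\epsilon$. Take $\rho^{in}=\chi\e^{i\xi h}$, so that $g=0$ and $\gc=\rho_\perp$. Since $B\rho^{in}=0$, \eqref{eq:test} gives $\|\rho(s)-\rho^{in}\|\lesssim\epsilon$ for $s\le t+1$.

For $s\in[t,t+\epsilon]$ we test with $a(s)=\chi\e^{i\xi h}\e^{ik(\theta-(s-t)\Omega)}$. It satisfies $\Delta a=-\xi^2qa+O(\xi)$, so
\[
\frac{\mathrm d}{\mathrm ds}\jap{\rho,a}=-\nu\xi^2\big(\gamma_1+O(\epsilon)\big)=-\frac\epsilon{1+t}\big(\gamma_1+O(\epsilon)\big).
\]
For small $\epsilon$, the quantity $\jap{\rho,a}=\jap{\rho_\perp,a}$ therefore changes by at least $\epsilon^2|\gamma_1|/(2+2t)$ on $[t,t+\epsilon]$. As $\|a\|=\|\rho^{in}\|=\|\chi\|$, the theorem follows.
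\end{proof}

\begin{proof}[Proof of the lower bound in Corollary \ref{cor:H1}]
Take $\rho^{in}=\chi\e^{-ik\theta}$ and $t=\epsilon\nu^{-1/3}$, with $\nu$ so small that $t\ge1/\epsilon$. The inviscid solution is $\chi\e^{-ik\theta}\e^{iks\Omega}$, and its Laplacian is $O((1+s)^2)$. By \eqref{eq:test}, $\rho(s)$ differs from it by $O(\epsilon^3)$ in $L^2$ for $s\le t+1$.

We test with $a=\chi\e^{ikt\Omega}$, which depends only on $h$ and satisfies $\Delta a=-k^2t^2(\Omega')^2qa+O(t)$. For $s\in[t,t+\epsilon]$,
\[
\frac{\mathrm d}{\mathrm ds}\jap{\rho_0,a}=-\nu t^2\big(\gamma_2+O(\epsilon)\big)=-\epsilon^2\nu^{1/3}\big(\gamma_2+O(\epsilon)\big).
\]
Hence $\sup_{[t,t+\epsilon]}\|\rho_0\|\gtrsim\epsilon^3\nu^{1/3}$ for small $\epsilon$.
\end{proof}

\subsection{A vortex with an isochronous core}
\begin{proof}[Proof of Proposition \ref{prop:general}(2)]
Write $x=(r\cos\theta,2r\sin\theta)$, and let $M=\{r<2\}$ and $H=F(r^2)$. Here $F$ is smooth, $F(s)=s$ for $s\le1$, and $F''>0$ for $s>1$. Then $H$ is in $(\mathrm A)$ and $B=F'(r^2)\de_\theta$. In the variables $(r\cos\theta,r\sin\theta)$, the Dirichlet form $\fa$ has the constant matrix $\operatorname{diag}(1,1/4)$ with respect to the measure $\mathrm dx$. Its average under rotations is $\frac58\mathrm{Id}$, and its radial entry is $\frac58+\frac38\cos2\theta$.

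The space $\mathcal W=V\cap\ker(B-2i)$ consists of the $H^1$ functions $v(r)\e^{2i\theta}$ which vanish for $r\ge1$. Let $\mu$ be the first positive zero of the Bessel function $\mathsf J_2$, and take
\[
\rho^{in}=\mathsf J_2(\mu r)\e^{2i\theta}\mathbf 1_{\{r<1\}}\in\mathcal W .
\]
Then $\eta=0$, and $\fa(\rho^{in},\phi)=\frac58\mu^2\jap{\rho^{in},\phi}$ for all $\phi\in\mathcal W$.

The functions $w^\nu(\tau)=\e^{2i\tau/\nu}\rho(\tau/\nu)$ are bounded in $L^2(0,1;V)$ and solve
\begin{equation}\label{eq:slow}
\de_\tau w^\nu+\nu^{-1}(B-2i)w^\nu=\Delta w^\nu .
\end{equation}
We pass to the limit by the usual large drift argument, as in \cite{BHN}. Multiplying \eqref{eq:slow} by $\nu$ shows that every weak limit $w$ takes values in $\mathcal W$. Testing with $\phi\in\mathcal W$ removes the singular term, so $\de_\tau\jap{w,\phi}+\fa(w,\phi)=0$ and $w(0)=\rho^{in}$. By uniqueness, $w^\nu$ converges weakly to $\e^{-5\mu^2\tau/8}\rho^{in}$.

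Suppose that \eqref{bd:corr} holds. Then $\|P_0w^\nu(\tau)\|\lesssim\nu$ for $\tau\in[1/2,1]$. Test \eqref{eq:slow} with $\varphi(\tau)\zeta(r)$, where $\varphi\in C_c^\infty(1/2,1)$ is a fixed non-negative bump function and $\zeta\in C_c^\infty(0,2)$ is real. Since $B\zeta=0$, the left-hand side is $O(\|\zeta\|)$, uniformly in $\nu$. In the limit we obtain $|\fa(\rho^{in},\zeta)|\lesssim\|\zeta\|$.

On the other hand, an integration by parts in $\{r<1\}$ gives
\[
\fa(\rho^{in},\zeta)=2\mu\,\mathsf J_2'(\mu)\,\zeta(1)\int_0^{2\pi}\Big(\frac58+\frac38\cos2\theta\Big)\e^{2i\theta}\dd\theta+O(\|\zeta\|).
\]
The coefficient of $\zeta(1)$ is not zero, and $|\zeta(1)|$ is not controlled by $\|\zeta\|$. This is a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection*{On general period functions}
We have not determined what replaces $1/(1+t)$ in the whole class $(\mathrm A)$. The hypothesis \eqref{eq:type} enters the upper bounds in two places. One is Lemma \ref{lem:res} with the bounds \eqref{bd:Lambda}. The other is Lemma \ref{lem:split}, where we use that $\Omega'$ does not vanish at the boundary.

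\subsection*{On data with zero streamline average}
Theorem \ref{th:lower} and Corollary \ref{cor:H1} show that the rates $1/(1+t)$ and $\nu^{1/3}$ are optimal. We have not proved a lower bound matching the term $(1+t)^{-2}$ in \eqref{bd:corr2}.

\subsection*{On hyperbolic and degenerate elliptic points}
Lemma \ref{lem:abs} does not depend on the geometry. The rest of the argument uses that the period is bounded, and so it does not cover separatrices or degenerate elliptic points. There the coupling terms no longer oscillate at a frequency bounded from below, and we do not expect the rate $1/(1+t)$ to persist.

\end{document}
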